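\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem*{conj}{Conjecture}

\newcommand{\W}{\mathrm{W}}
\newcommand{\hol}{\mathrm{H}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\fpqc}{\mathrm{fpqc}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\Isom}{\underline{\mathbf{Isom}}}
\newcommand{\Xw}{X^{\HT}_{p\text{-}\mathrm{wnil}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
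\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{A short proof of a conjecture of Bhatt--Lurie on Hodge--Tate gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth scheme over a perfect field $k$ of characteristic $p$. Bhatt and Lurie conjectured, and Yu proved, that the class of the Hodge--Tate gerbe of $X$, pushed forward along $\Ga^\sharp\to\alpha_p$, is the obstruction to lifting $X$ and its Frobenius to $\W_2(k)$. We give a short proof. Beyond the definitions of the two classes and formal properties of gerbes, it consists of comparing one Witt coordinate on the two sides of one equation.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Fix a perfect field $k$ of characteristic $p>0$ and a smooth $k$-scheme $X$. Locally, $X$ lifts to $\W_2(k)$ together with its Frobenius, and two lifts $\phi,\phi'$ of the Frobenius differ by a derivation $(\phi'-\phi)/p$. These derivations are central to the decomposition theorem of Deligne--Illusie \cite{DI} and to the non-abelian Hodge theory of Ogus--Vologodsky \cite{OV}. As shown by Nori and Srinivas \cite[Appendix]{MS}, they define a class
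\[o_F\in\hol^1\bigl(X_\Zar,T_{X/k}\otimes_{\calO_X}F_*\calO_X/\calO_X\bigr)\]
which vanishes exactly when $X$ has a global Frobenius lifting. The Leray spectral sequence turns $o_F$ into a class $o_{F,\fpqc}\in\hol^2(X_\fpqc,T_{X/k}\otimes\alpha_p)$.

\subsection{Hodge--Tate gerbes and the conjecture of Bhatt--Lurie}

In their stacky approach to the prismatic theory of \cite{BS}, Bhatt and Lurie \cite{BL} attach to $X$ a gerbe $X^\HT\to X$ banded by $T^\sharp_{X/k}=T_{X/k}\otimes\Ga^\sharp$. Write $o_\HT\in\hol^2(X_\fpqc,T^\sharp_{X/k})$ for its class, and
\[\rho:T^\sharp_{X/k}\to T_{X/k}\otimes\alpha_p\]
for the map induced by $\Ga^\sharp\to\alpha_p$.

\begin{conj}[{\cite[Conjecture 5.14 (a)]{BL}}]
One has $\rho_*(o_\HT)=o_{F,\fpqc}$.
\end{conj}

The purpose of this paper is to give a simpler proof of the following theorem of Yu \cite[Theorem 1.1]{Yu}.

\begin{theo}\label{theo:main}
The conjecture holds for every prime $p$ and every smooth $k$-scheme $X$.
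\end{theo}

Yu's proof relates $o_F$ and $o_\HT$ to the splittings of $\W_2(\calO_X)/p\to\calO_X$ and $\W(\calO_X)/p\to\calO_X$ respectively. The second comparison uses the flat cohomology of $\Ga^\sharp$ and a \v{C}ech $2$-cocycle on a covering of $X$ by perfect schemes. More recently, Terentiuk \cite[\S1.2 and Lemma 5.10]{Te} identified the $\alpha_p$-push-forward of the relative de Rham gerbe with a gerbe of Frobenius lifts, using an auxiliary ring stack built from $\W_2$. Over $k$, the de Rham gerbe is the Hodge--Tate gerbe of the Frobenius twist, so this is also a form of Theorem \ref{theo:main}. See \cite[\S2]{Bh} for a survey of the ring stack method. Both approaches give more than the conjecture: Yu describes $o_\HT$ itself, and Terentiuk allows a general base.

Our proof needs no cohomology of $\Ga^\sharp$, no $2$-cocycle, no auxiliary ring stack, and no reinterpretation of Frobenius liftings as splittings. The idea is to push forward along $\rho$ first. As $\alpha_p$ has no nonzero sections on reduced schemes, the resulting gerbe restricts to an ordinary torsor on $X_\Zar$. It then suffices to find the difference of two local sections of this torsor. This can be done in coordinates, with no compatibility to check afterwards. If two sections of $X^\HT$ come from $\phi$ and $\phi'$, and $\partial=(\phi'-\phi)/p$, then an isomorphism between them gives, for each coordinate $t$, a Witt vector $h$ with
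\[ph=(0,\partial(t),\dots).\]
The left side is $(0,h_0^p,\dots)$. Hence $h\mapsto h_0$, which is the map defining $\rho$, turns isomorphisms into $p$-th roots of $\partial$.

The local sections we use are those of \cite[Proposition 5.12]{BL}. The idea of comparing them on Zariski overlaps is in \cite[\S3.3]{Yu}, and the formula for $ph$ also underlies both earlier approaches. What is new here is the direct calculation in Proposition \ref{prop:key}, which replaces their comparison arguments. No result of \cite{Yu} or \cite{Te} is used.

\subsection{The weakly $p$-nilpotent Hodge--Tate stack}

Following \cite{Yu}, we write $\Xw$ for the push-forward of $X^\HT$ along $\rho$. We will deduce Theorem \ref{theo:main} from a more precise statement.

\begin{theo}\label{theo:torsor}
The restriction of $\Xw$ to $X_\Zar$ is canonically isomorphic, as a torsor under $T_{X/k}\otimes_{\calO_X}F_*\calO_X/\calO_X$, to the sheaf of isomorphism classes of Frobenius liftings over $\W_2(k)$.
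\end{theo}

Taking global sections, trivializations of $\Xw$ correspond bijectively to Frobenius liftings of $X$, both up to isomorphism. In particular, a trivialization of $X^\HT$ determines a Frobenius lifting, as in \cite[Theorem 1.2]{Yu}.

\subsection{Notations}

\subsubsection*{Sites, torsors and gerbes}

\begin{enumerate}
\item $X_\fpqc$ is the big fpqc site, cut off at a sufficiently large cardinal. The projection to the Zariski topos is denoted by $\nu$, so $\nu_*$ is restriction to open subsets of $X$.

\item For an abelian sheaf $\calK$, the stack of $\calK$-torsors is $\bfB\calK$. It corresponds to the complex $\calK[1]$. A $\calK$-gerbe $\calG$ is a $\bfB\calK$-torsor, in which the difference of two objects is $s'-s=\Isom(s,s')$. Its class $[\calG]$ is taken in $\hol^1(-,\calK[1])=\hol^2(-,\calK)$.

\item The push-forward $\rho_*\calG$ along a homomorphism $\rho$ of abelian sheaves has class $\rho_*[\calG]$. It receives a morphism $q:\calG\to\rho_*\calG$ inducing $\rho$ on bands, so that $\Isom(qs,qs')\cong\rho_*\Isom(s,s')$. See \cite[Chapter IV]{Gi}.

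\item A connecting map $\hol^0\to\hol^1$ sends a section to the torsor of its preimages.
\end{enumerate}

\subsubsection*{Witt vectors and groups}

Let $R$ be a $k$-algebra.
\begin{enumerate}
\item $F$ denotes the Frobenius of $R$ or of $\W(R)$, and $F_*R$ is $R$ with the module structure $a\cdot r=a^pr$. We write elements of $\W(R)$ in Witt coordinates. Since $p=VF$ on $\W(R)$,
\begin{equation}\label{eq:p}
p\cdot(h_0,h_1,\dots)=(0,h_0^p,h_1^p,\dots).
\end{equation}

\item We identify $\Ga^\sharp(R)$ with the kernel of $F$ on $\W(R)$ \cite[Variant 3.4.12]{APC}. It is a module over $\W(R)/V\W(R)=R$, and by \eqref{eq:p} it is also the kernel of $p$. The canonical map $\Ga^\sharp\to\alpha_p$ is $h\mapsto h_0$.

\item From now on,
\[\calK=T_{X/k}\otimes\alpha_p,\qquad \calM=T_{X/k}\otimes_{\calO_X}F_*\calO_X/\calO_X.\]
If $\Spec(A)\subset X$ is open and $R$ is an $A$-algebra, then
\[T^\sharp_{X/k}(R)=\Der_k(A,\Ga^\sharp(R)),\qquad \calK(R)=\Der_k(A,\alpha_p(R)),\]
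and $\rho(\xi)(t)=\xi(t)_0$ for $t\in A$.
\end{enumerate}

\section{Frobenius liftings and their obstruction class}

This section recalls the definitions of $o_F$ and $o_{F,\fpqc}$. The material is standard; see \cite[Appendix]{MS} for Lemma \ref{lemma:F}.

\begin{defi}
A \emph{Frobenius lifting} of an open $U\subset X$ is a smooth lifting of $U$ over $\W_2(k)$ with an endomorphism $\phi$ that lifts the absolute Frobenius of $U$ and is compatible with the Frobenius of $\W_2(k)$. Isomorphisms are required to commute with $\phi$ and to reduce to $\id_U$. Let $\calF(U)$ be the set of isomorphism classes.
\end{defi}

\begin{lemma}\label{lemma:F}
$\calF$ is an $\calM$-torsor on $X_\Zar$. Over an affine open $\Spec(A)$, the class $[\partial]$ of $\partial\in\Der_k(A,F_*A)$ acts by $(\widetilde A,\phi)\mapsto(\widetilde A,\phi+p\partial)$.
\end{lemma}

\begin{proof}
By smoothness, $A$ has a lifting $\widetilde A$, unique up to isomorphism, and the possible $\phi$ on $\widetilde A$ form a torsor under $\Der_k(A,F_*A)$. The automorphisms of the lifting are the maps $\id+pD$ with $D\in\Der_k(A,A)$. As $D$ kills $p$-th powers,
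\[(\id+pD)\circ\phi\circ(\id-pD)=\phi-p\,(F\circ D).\]
Since $A$ is reduced, $D\mapsto F\circ D$ is injective, and its cokernel is $\calM(\Spec A)$. So Frobenius liftings have no nontrivial automorphisms, which makes $\calF$ a sheaf, and $\calM(\Spec A)$ acts simply transitively on $\calF(\Spec A)$.
\end{proof}

\begin{lemma}\label{lemma:roots}
We have $\nu_*\calK=0$ and $\calM\cong R^1\nu_*\calK$. Over an affine open $\Spec(A)$, this isomorphism sends $[\partial]$ to the $\calK$-torsor of $p$-th roots of $\partial$,
\[\calP_\partial(R)=\{D\in\Der_k(A,R): D(a)^p=\partial(a)\text{ in $R$ for all }a\in A\}.\]
\end{lemma}

\begin{proof}
Tensor the exact sequence $0\to\alpha_p\to\Ga\xrightarrow{F}F_*\Ga\to0$ with $T_{X/k}$ and apply $R\nu_*$. The map $\calO_X\to F_*\calO_X$ is injective because $X$ is reduced, and $R^1\nu_*T_{X/k}=0$ by flat descent. Finally, $\calP_\partial$ is the torsor of preimages of $\partial$.
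\end{proof}

Thus $\calM=\tau_{\le0}R\nu_*(\calK[1])$. The map $\calM\to R\nu_*(\calK[1])$ induces the edge map of the Leray spectral sequence,
\[e:\hol^1(X_\Zar,\calM)\to\hol^1(X_\fpqc,\calK[1])=\hol^2(X_\fpqc,\calK).\]

\begin{defi}
Put $o_F=[\calF]$ and $o_{F,\fpqc}=e(o_F)$.
\end{defi}

\section{The Hodge--Tate gerbe and its push-forward}

\subsection{The class of a Zariski-locally trivial gerbe}

The next lemma is the usual interpretation of $e$ in terms of gerbes (cf.\ \cite[Chapter V, \S3]{Gi}).

\begin{lemma}\label{lemma:gerbe}
Let $\calG$ be a $\calK$-gerbe on $X_\fpqc$ which has objects Zariski-locally on $X$. Then $\nu_*\calG$ is an $\calM$-torsor, in which $s'-s$ is the class of $\Isom(s,s')$, and $[\calG]=e([\nu_*\calG])$.
\end{lemma}

\begin{proof}
In the language of stacks, Lemma \ref{lemma:roots} says that $\nu_*\bfB\calK=\calM$. By adjunction, $e$ is pull-back along $\nu$ followed by push-forward along the counit $\varepsilon:\nu^{-1}\nu_*\bfB\calK\to\bfB\calK$.

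Since $\calG$ is a $\bfB\calK$-torsor and $\nu_*\calG$ is locally nonempty, $\nu_*\calG$ is a torsor under $\nu_*\bfB\calK=\calM$, with the stated differences. By naturality, the counit $\nu^{-1}\nu_*\calG\to\calG$ is equivariant along $\varepsilon$. Hence $\calG$ is the push-forward of $\nu^{-1}\nu_*\calG$ along $\varepsilon$, and its class is $e([\nu_*\calG])$.
\end{proof}

\subsection{The Hodge--Tate gerbe and its local sections}

For a $k$-algebra $R$, put $\overline{\W}(R)=\W(R)\otimes^{L}_{\W(k)}k$. This is an animated $k$-algebra with a map to $R$. Its underlying space is the groupoid $Q(R)$ attached to the complex $\W(R)\xrightarrow{p}\W(R)$. The objects of $Q(R)$ are the elements of $\W(R)$, the arrows are given by
\begin{equation}\label{eq:arrows}
\mathrm{Hom}_{Q(R)}(x,y)=\{h\in\W(R):ph=y-x\},
\end{equation}
and composition is addition. In particular, every object has automorphism group $\Ga^\sharp(R)$.

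By definition \cite[\S5]{BL}, the objects of $X^\HT$ over a map $\Spec(R)\to X$ are its extensions to maps $\Spec(\overline{\W}(R))\to X$ of derived $k$-schemes. Over an affine open $\Spec(A)$, they are the maps of animated $k$-algebras $A\to\overline{\W}(R)$ lifting $A\to R$. Such maps, and isomorphisms between them, can be evaluated at an element $t\in A$. This gives a functor
\[\ev_t:X^\HT(R)\to Q(R),\]
natural in the $A$-algebra $R$.

The following result of Bhatt and Lurie is the one that defines $o_\HT$. We trivialize the Breuil--Kisin twist by the generator $p$ of the ideal $(p)\subset \W(k)$.

\begin{theo}[{\cite[Construction 5.10 and Proposition 5.12]{BL}}]\label{theo:BL}
The stack $X^\HT$ is a gerbe on $X_\fpqc$, banded by $T^\sharp_{X/k}$ through the isomorphisms of deformation theory
\[\pi_1\bigl(\Map_k(A,\overline{\W}(R)),\eta\bigr)\cong\Der_k\bigl(A,\pi_1\overline{\W}(R)\bigr)=\Der_k(A,\Ga^\sharp(R)).\]
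\end{theo}

These isomorphisms are natural in $A$ and tautological for $A=k[t]$. So an automorphism $\xi$ corresponds to the derivation $t\mapsto\ev_t(\xi)$. Consequently, for every arrow $\gamma$ of $X^\HT(R)$ and every $\xi\in T^\sharp_{X/k}(R)$,
\begin{equation}\label{eq:band}
\ev_t(\gamma\circ\xi)=\ev_t(\gamma)+\xi(t).
\end{equation}

\begin{defi}
A \emph{$\delta$-lifting} of an affine open $U=\Spec(A)$ is a $p$-complete and $p$-torsion free $\W(k)$-algebra $B$ with $B/p=A$, together with an endomorphism $\phi$ that lifts the Frobenius of $A$ and is compatible with the Frobenius of $\W(k)$.
\end{defi}

By smoothness, every affine open has a $\delta$-lifting, and any two have isomorphic underlying liftings $B$. Since $\Spf(B)$ has the same topological space as $U$, a $\delta$-lifting restricts to smaller affine opens.

A $\delta$-lifting gives a section of $\calF$ by reduction modulo $p^2$. It also gives a section of $X^\HT$, as follows. Put $\delta(b)=(\phi(b)-b^p)/p$. The Witt vector functor is right adjoint to the forgetful functor from $\delta$-rings to rings (Joyal; see \cite[Remark 2.7]{BS}). So the reduction $B\to A$, $b\mapsto\bar b$, lifts uniquely to a map of $\delta$-rings $w:B\to\W(A)$, which is $\W(k)$-linear by the same uniqueness. Explicitly, $w(b)$ is the image of the element of $\W(B)$ with ghost components $(b,\phi(b),\phi^2(b),\dots)$, so
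\begin{equation}\label{eq:w}
w(b)=\bigl(\bar b,\overline{\delta(b)},\dots\bigr).
\end{equation}
As $A$ is reduced, $\W(A)$ is $p$-torsion free by \eqref{eq:p}, and $\overline{\W}(A)$ is the ordinary ring $\W(A)/p$. Reducing $w$ modulo $p$ therefore gives an object
\[s:A\to\overline{\W}(A)\]
of $X^\HT(U)$. Both sections depend only on the isomorphism class of $(B,\phi)$, and their formation commutes with restriction.

\subsection{The difference of two local sections}

\begin{prop}\label{prop:key}
Let $U=\Spec(A)\subset X$ be an affine open such that $\Omega^1_{A/k}$ has a basis $dt_1,\dots,dt_n$. Let $(B,\phi)$ and $(B,\phi')$ be $\delta$-liftings of $U$, with sections $s,s'\in X^\HT(U)$, and let $\partial\in\Der_k(A,F_*A)$ be the reduction of $(\phi'-\phi)/p$. Then
\[\rho_*\Isom(s,s')\cong\calP_\partial\]
as $\calK$-torsors on $U_\fpqc$.
\end{prop}

\begin{proof}
Choose lifts $b_i\in B$ of the $t_i$, and let $w,w'$ be the maps attached to $\phi,\phi'$. Recall that $(x_0,x_1,\dots)=[x_0]+V(x_1,\dots)$ and that $V$ is additive. Hence \eqref{eq:w} gives
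\[w'(b_i)-w(b_i)=\bigl(0,\overline{\delta'(b_i)}-\overline{\delta(b_i)},\dots\bigr)=(0,\partial(t_i),\dots).\]
In $Q(A)$, which is equivalent to the set $\W(A)/p$, the objects $\ev_{t_i}(s)$ and $\ev_{t_i}(s')$ are uniquely isomorphic to $w(b_i)$ and $w'(b_i)$. We pull these identifications back to every $A$-algebra $R$.

Let $\gamma\in\Isom(s,s')(R)$. By \eqref{eq:arrows}, $\ev_{t_i}(\gamma)$ is an element of $\W(R)$ such that
\[p\cdot\ev_{t_i}(\gamma)=(0,\partial(t_i),\dots).\]
By \eqref{eq:p}, this forces
\[\bigl(\ev_{t_i}(\gamma)_0\bigr)^p=\partial(t_i).\]
Define $D_\gamma\in\Der_k(A,R)$ by $D_\gamma(t_i)=\ev_{t_i}(\gamma)_0$. The derivations $F\circ D_\gamma$ and $\partial$ from $A$ to $F_*R$ agree on all $t_i$, so they are equal. In other words, $D_\gamma\in\calP_\partial(R)$.

The map $\gamma\mapsto D_\gamma$ is natural in $R$, and \eqref{eq:band} gives $D_{\gamma\circ\xi}=D_\gamma+\rho(\xi)$. It is thus a $\rho$-equivariant map $\Isom(s,s')\to\calP_\partial$. It induces a map of $\calK$-torsors $\rho_*\Isom(s,s')\to\calP_\partial$, and every map of torsors is an isomorphism.
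\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:torsor}]
Let $q:X^\HT\to\Xw$ be the natural morphism. Let $\lambda$ run over the isomorphism classes of all $\delta$-liftings of all affine opens $U_\lambda\subset X$, and let $f_\lambda\in\calF(U_\lambda)$ and $s_\lambda\in X^\HT(U_\lambda)$ be the associated sections. The $U_\lambda$ cover $X$, so $\nu_*\Xw$ is an $\calM$-torsor by Lemma \ref{lemma:gerbe}. We claim that
\[qs_\mu-qs_\lambda=f_\mu-f_\lambda\quad\text{in }\calM(U_\lambda\cap U_\mu).\]

This is an equality of sections of a Zariski sheaf, so it can be checked on affine opens that have coordinates $t_1,\dots,t_n$. On such an open, identify the underlying rings of the two $\delta$-liftings, and write them as $(B,\phi)$ and $(B,\phi')$. Let $\partial$ be as in Proposition \ref{prop:key}. The right side is $[\partial]$ by Lemma \ref{lemma:F}. The left side is the class of $\rho_*\Isom(s_\lambda,s_\mu)\cong\calP_\partial$, which is $[\partial]$ by Lemma \ref{lemma:roots}. This proves the claim.

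Hence the isomorphisms of $\calM$-torsors over the $U_\lambda$ defined by $f_\lambda\mapsto qs_\lambda$ agree on overlaps. They glue to an isomorphism $\calF\cong\nu_*\Xw$, whose definition involves no choice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By Lemma \ref{lemma:gerbe} and Theorem \ref{theo:torsor},
\[\rho_*(o_\HT)=[\Xw]=e\bigl([\nu_*\Xw]\bigr)=e([\calF])=o_{F,\fpqc}.\qedhere\]
\end{proof}

\end{document}
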